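\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mE}{\mathcal E}
\newcommand{\mN}{\mathcal N}
\newcommand{\mU}{\mathcal U}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\trel}{t_{\rm rel}}

\begin{document}

\title{Persistent momentum does not accelerate Metropolis-adjusted Langevin sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a strongly log-concave target with condition number $\kappa$, kinetic Langevin dynamics relaxes in a time of order $\sqrt\kappa$. Its standard exact discretization, known as Metropolized OBABO or generalized Hamiltonian Monte Carlo, tests each leapfrog step and reverses the momentum after a rejection. We prove that this algorithm loses the acceleration entirely. For every step size and every dimension $d\ge 23$ there is a target on which it needs at least $c\kappa\sqrt d$ iterations, whatever the friction, and even from a warm start. Up to logarithms this is the cost of the Metropolis-adjusted Langevin algorithm, which keeps no momentum. Thus the bound is sharp up to logarithms, and it answers a question of Bou-Rabee. The proof rests on a general inequality that bounds the mean square displacement of a Metropolis sampler with momentum by the energy errors of two consecutive steps. The same inequality excludes square-root acceleration on Gaussian targets, and it shows that momentum does not improve the worst-case order of random walk Metropolis.
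\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Markov chain Monte Carlo, Irreversibility, Kinetic Langevin dynamics, Metropolis adjustment, Mixing time, Asymptotic variance

\section{Introduction}\label{S:Intro}

We consider Markov chains designed to sample $\pi(dx)\propto e^{-U(x)}dx$ on $\R^d$, where $U$ is smooth and
\begin{equation}\label{class}
\kappa^{-1}I\le\nabla^2U\le I .
\end{equation}
We write $\mU(\kappa,d)$ for this class of potentials. The upper bound $I$ only fixes the unit of length. The reversible Langevin diffusion can take a time of order $\kappa$ to relax. If one adds a velocity and chooses the friction well, the resulting irreversible diffusion relaxes in a time of order $\sqrt\kappa$ \cite{CLW,EL}. To turn it into an algorithm without bias, one alternates a partial refreshment of the velocity with a leapfrog step that is accepted or rejected by the Metropolis rule. On rejection the velocity is reversed. This scheme goes back to Horowitz \cite{Horowitz}, see also \cite{BRVE}, and in its symmetric form it is called Metropolized OBABO. With full refreshment it reduces to the Metropolis-adjusted Langevin algorithm (MALA). The question is whether some partial refreshment does better.

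The reversible case is well understood. From a warm start, the worst-case mixing time of optimally tuned MALA is $\kappa\sqrt d$ up to logarithms. The dependence on $d$ was found in \cite{Chewi} and the joint dependence in \cite{WSC}; see \cite{LST} for colder starts. Less is known with momentum. It has long been expected that reversals are harmful \cite{Neal2011}, and Kennedy and Pendleton \cite{KP} predicted a cost of order $\kappa^{3/4}d^{1/4}$ for Gaussian fields, by a calculation that neglects correlations in the acceptance decisions. Recently Bou-Rabee \cite{BR1} and Sharma \cite{Sharma} proved that unadjusted discretizations do not accelerate uniformly over $\mU(\kappa,d)$. The argument in \cite{BR1} uses attracting cycles of the noiseless iteration. As noted there, rejections and reversals could destroy these cycles and so restore acceleration, and the case of Metropolized OBABO is left open. A similar gap exists for the random walk Metropolis algorithm with a persistent direction, a variant of the guided walk of \cite{Gustafson}. Dubail \cite{Dubail} obtains an upper bound for it and notes that, without a matching lower bound, its dependence on $\kappa$ and $d$ might still be improved.

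We settle both questions. Our main result, Theorem \ref{T:main}, says that for $d\ge23$ and every step size there is a potential in $\mU(\kappa,d)$ on which Metropolized OBABO has mixing and relaxation times at least
\[
c\,\kappa\sqrt d
\]
for every value of the friction. Here $c$ is universal, and the initial law has density at most $2$ with respect to equilibrium. So no tuning based on $\kappa$ and $d$ improves on MALA, beyond logarithmic factors. Theorem \ref{T:gauss} gives a single Gaussian target on which every tuning needs at least the number of iterations predicted in \cite{KP}, up to a factor $\sqrt{\log(\kappa d)}$. Theorem \ref{T:rwm} gives the lower bound $c\kappa d$ for persistent random walk Metropolis.

The targets in Theorem \ref{T:main} have one flat direction and many directions with a small cosine perturbation. This construction comes from the lower bounds for MALA in \cite{Chewi,WSC}. Those proofs use reversibility and show that most proposals are rejected when the step is large. With momentum the difficult regime is the opposite one. The step is small and rejections are rare, so one has to show that they still interrupt the ballistic motion, although they are strongly correlated along a trajectory. For this we use the principle that the antisymmetric part of a Markov operator can only lower the variance of a time average, see \cite[Lemma 2]{RBS} and \cite[Chapter 2]{KLO}. Applied to an observable, this principle gives an upper bound on the sampling error. We apply it to the velocity, where it gives an upper bound on the displacement and hence a lower bound on the sampling error. The new ingredients are a weighted Poincar\'e inequality for reversals and an anticoncentration estimate for a pair of consecutive energy errors.

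Section \ref{S:Setup} describes the samplers and the criteria by which we measure them. Section \ref{S:General} contains the general inequality. We apply it to persistent random walk Metropolis in Section \ref{S:RWM} and to Metropolized kinetic Langevin in Section \ref{S:Langevin}. The letters $c$ and $C$ denote positive universal constants that may change from line to line.

\section{Metropolis samplers with persistent momentum}\label{S:Setup}

The state is $z=(x,v)\in\R^d\times\R^d$. Let $H(z)=U(x)+|v|^2/2$ and $\mu(dz)\propto e^{-H(z)}dz$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mu)$. The reversal is $F(x,v)=(x,-v)$, and $F$ also denotes the operator $u\mapsto u\circ F$. One iteration consists of a transport step followed by a refreshment.

\subsection{Transport}
Let $\Phi$ be a map of $\R^{2d}$ such that $\Psi=F\circ\Phi$ is an involution preserving Lebesgue measure. The energy error and the acceptance probability are
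\[
\Delta=H\circ\Phi-H,\qquad a=\min(1,e^{-\Delta}),
\]
and the transport kernel is
\[
Tu(z)=a(z)\,u(\Phi z)+(1-a(z))\,u(Fz).
\]
The measure $m(dz)=a(z)\mu(dz)$ has density proportional to $\min(e^{-H},e^{-H\circ\Psi})$. Hence
\begin{equation}\label{sym}
m\text{ is invariant under }\Psi,\qquad \Delta\circ\Psi=-\Delta,\qquad \Phi\circ\Psi=F .
\end{equation}
It follows that $TF$, which moves $z$ to $\Psi z$ with probability $a(z)$ and otherwise stays put, is self-adjoint. So $T$ preserves $\mu$, and $T^*=FTF$.

\subsection{Refreshment}
A \emph{refreshment} is a Markov kernel $R$ such that
\begin{enumerate}
\item $R$ does not change the position $x$;
\item $R$ is self-adjoint and nonnegative definite on $L^2(\mu)$.
\end{enumerate}
The sampler is the chain $Z_n=(X_n,V_n)$ with kernel $Q=TR$.

\begin{example}[\bf Metropolized kinetic Langevin]\label{Ex:Langevin}
For $h>0$ let $\Phi(x,v)=(y,v')$ be the leapfrog step,
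\[
y=x+hv-\frac{h^2}{2}\nabla U(x),\qquad v'=v-\frac h2\big(\nabla U(x)+\nabla U(y)\big).
\]
Expressing $v$ and $v'$ through $x$ and $y$ gives
\begin{equation}\label{energy}
\Delta=U(y)-U(x)-\frac12(y-x)\cdot\big(\nabla U(x)+\nabla U(y)\big)+\frac{h^2}{8}\big(|\nabla U(y)|^2-|\nabla U(x)|^2\big).
\end{equation}
For $\alpha\in[0,1]$ let $R_\alpha$ replace $v$ by $\alpha v+\sqrt{1-\alpha^2}\,\xi$, with $\xi$ standard Gaussian. Its eigenvalues are the powers of $\alpha$, so it is a refreshment. The kernel $TR_\alpha$ is the algorithm of Horowitz. Metropolized OBABO with friction $\gamma$ is $R_{\sqrt\alpha}\,T\,R_{\sqrt\alpha}$ with $\alpha=e^{-\gamma h}$, and MALA corresponds to $\alpha=0$.
\end{example}

\begin{example}[\bf Persistent random walk Metropolis]\label{Ex:RWM}
Let $\Phi(x,v)=(x+hv,v)$, and let $R$ resample $v$ with probability $p\in[0,1]$. The kernel $RT$ is the chain studied in \cite{Dubail}. For $p=1$ it is the random walk Metropolis algorithm.
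\end{example}

If $V_0$ is standard Gaussian and independent of $X_0$, an initial refreshment does not change the law of $Z_0$. The process $(X_n)$ then has the same law for $TR$ as for the reordered kernels in the examples. Our bounds use only this law, so they hold for all these orderings.

\subsection{Performance criteria}
The relaxation time $\trel$ is the least $n$ for which the $n$-step kernel has norm at most $1/e$ on the mean-zero functions in $L^2(\mu)$. The mixing time $\tmix$ is the least $n$ for which the law of $X_n$ is within total variation distance $1/4$ of $\pi$, when $Z_0$ has the law $\mu(\,\cdot\mid x_1>0)$. For all our targets this initial law has density at most $2$ with respect to $\mu$. Since it is a mixture of point masses, a lower bound on $\tmix$ is also a lower bound for the worst deterministic start. Finally, the asymptotic variance of $f\in L^2(\pi)$ is
\[
\sigma^2(f)=\limsup_{n\to\infty}\frac1n\operatorname{Var}_\mu\Big(\sum_{j<n}f(X_j)\Big).
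\]

\section{General theory on the effect of rejections}\label{S:General}

In this section $U$, $\Phi$ and $R$ are arbitrary. Fix $f\in L^2(\pi)$ and regard it as a function of $z$. Put
\[
\delta=f\circ\Phi-f,\qquad g=Qf-f=a\,\delta,\qquad \varrho=\min\big(1,\,|\Delta|+|\Delta\circ F|\big).
\]
Thus $\varrho(z)$ involves the energy errors of the two steps that leave $z$, one forwards and one backwards. All our bounds are in terms of
\begin{equation}\label{B}
B(f)=\int_{\{\Delta\ge0\}}\frac{\delta^2e^{-\Delta}}{\varrho}\,d\mu ,
\end{equation}
which does not depend on $R$. We assume that $0<B(f)<\infty$. Since $\delta\circ\Psi=-\delta$ and $\varrho\le1$, \eqref{sym} gives
\begin{equation}\label{delta}
\|g\|^2\le\int\delta^2\,dm\le2\int_{\{\Delta\ge0\}}\delta^2\,dm\le2B(f).
\end{equation}

\subsection{Dirichlet forms}
For a kernel $K$ that preserves $\mu$, let $\mE_K(u)=\langle u,(1-K)u\rangle$. This is half the mean square change of $u$ in one stationary step, and it depends only on the symmetric part of $K$.

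\begin{lemma}[\bf Refreshment]\label{L:refresh}
For every $u\in L^2(\mu)$ we have $\mE_T(u)\le2\mE_Q(u)$ and $\mE_T(Ru)\le2\mE_Q(u)$.
\end{lemma}

\begin{proof}
Let $Z\sim\mu$, $Z'\sim T(Z,\cdot)$ and $Z''\sim R(Z',\cdot)$. Conditioning on $(Z,Z')$,
\[
2\mE_Q(u)=\E\big(u(Z'')-u(Z)\big)^2=\|u\|^2-\|Ru\|^2+\E\big(Ru(Z')-u(Z)\big)^2 .
\]
Since $0\le R\le1$, we have $\|u\|^2-\|Ru\|^2\ge\|u-Ru\|^2$. Each of $u(Z')-u(Z)$ and $Ru(Z')-Ru(Z)$ differs from $Ru(Z')-u(Z)$ by a variable with $L^2$ norm $\|u-Ru\|$. Both therefore have second moment at most $4\mE_Q(u)$.
\end{proof}

Given $u\in L^2(\mu)$, write $\tau=u\circ\Phi-u$ and $w=u-u\circ F$, so that
\begin{equation}\label{ET}
2\mE_T(u)=\int\tau^2\,dm+\int(1-a)\,w^2\,d\mu .
\end{equation}
The weight $1-a$ vanishes wherever a step lowers the energy. The next lemma replaces it by $\varrho$, which vanishes only where both energy errors do.

\begin{lemma}[\bf Reversals]\label{L:reversal}
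For every $u\in L^2(\mu)$,
\[
\int\varrho\,w^2\,d\mu\le28\,\mE_T(u)\qquad\text{and}\qquad\langle g,u\rangle^2\le45\,B(f)\,\mE_T(u).
\]
\end{lemma}

\begin{proof}
Let $\chi=\min(1,|\Delta|)$, which is invariant under $\Psi$. We can pass from $z$ to $Fz$ by way of $\Phi z$ and $\Psi z$. By \eqref{sym} this gives
\[
w=-\tau-w\circ\Psi-\tau\circ\Psi .
\]
On $\{\Delta<0\}$ the measures $\mu$ and $m$ agree, and $\Psi$ maps this set onto $\{\Delta>0\}$. Hence
\[
\int_{\{\Delta<0\}}\chi w^2\,d\mu\le3\int\tau^2\,dm+3\int_{\{\Delta>0\}}\chi w^2\,d\mu .
\]
On $\{\Delta>0\}$ we have $4\chi\le7(1-a)$. By \eqref{ET},
\[
\int\chi w^2\,d\mu\le3\int\tau^2\,dm+7\int(1-a)w^2\,d\mu\le14\,\mE_T(u).
\]
The first claim follows, because $\varrho\le\chi+\chi\circ F$ and both $w^2$ and $\mu$ are invariant under $F$.

For the second claim, note that $\langle g,u\rangle=\frac12\int\delta\,(u-u\circ\Psi)\,dm$. The integrand is invariant under $\Psi$, and $u-u\circ\Psi=\tau\circ\Psi+w$. Thus
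\[
|\langle g,u\rangle|\le\int_{\{\Delta\ge0\}}|\delta|\,\big(|\tau\circ\Psi|+|w|\big)\,dm
\le B(f)^{1/2}\Big[\Big(\int\tau^2\,dm\Big)^{1/2}+\Big(\int\varrho w^2\,d\mu\Big)^{1/2}\Big].
\]
It remains to use \eqref{ET}, the first claim and $(\sqrt2+\sqrt{28})^2\le45$.
\end{proof}

\subsection{Mean square displacement}
The passage from Lemma \ref{L:reversal} to a variance bound is the usual resolvent argument, see \cite[Chapter 2]{KLO}.

\begin{lemma}[\bf Displacement]\label{L:displacement}
For every refreshment $R$ and every $n\ge1$,
\[
\E_\mu\big(f(X_n)-f(X_0)\big)^2\le2000\,n\,B(f).
\]
\end{lemma}

\begin{proof}
Let $b=90B(f)$, $\lambda=1/n$ and $u=(1+\lambda-Q)^{-1}g$. By Lemmas \ref{L:refresh} and \ref{L:reversal},
\[
\lambda\|u\|^2+\mE_Q(u)=\langle g,u\rangle\le\sqrt{b\,\mE_Q(u)} .
\]
Hence $\mE_Q(u)\le b$ and $\|u\|^2\le nb$. Now
\[
\sum_{j<n}g(Z_j)=\lambda\sum_{j<n}u(Z_j)+u(Z_0)-u(Z_n)+\sum_{j<n}\big(u(Z_{j+1})-Qu(Z_j)\big).
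\]
The last sum is a martingale whose increments have variance at most $2\mE_Q(u)$. So the left side has $L^2$ norm at most $(3+\sqrt2)\sqrt{nb}$. It differs from $f(X_n)-f(X_0)$ by another martingale, whose increments have variance at most $2B(f)$ by \eqref{delta}. Finally $(3+\sqrt2)\sqrt{90}+\sqrt2\le44$.
\end{proof}

\subsection{Asymptotic variance}
A bound on the displacement leaves open the possibility of negative correlations at later times. The next lemma shows that these cannot make the time averages accurate.

\begin{lemma}[\bf Asymptotic variance]\label{L:variance}
If $\int f\,d\pi=0$, then for every refreshment $R$,
\[
\sigma^2(f)\ge\frac{\|f\|^4}{45\,B(f)}-\|f\|^2 .
\]
\end{lemma}

\begin{proof}
For $\lambda>0$ let $u=(1+\lambda-Q)^{-1}f$ and $s_\lambda=\langle f,u\rangle=\lambda\|u\|^2+\mE_Q(u)$. Since $T^*=FTF$ and $Rf=Ff=f$, we have $Q^*f=f+RFg$. Therefore
\[
\|f\|^2=\lambda s_\lambda+\langle u,f-Q^*f\rangle=\lambda s_\lambda-\langle FRu,g\rangle .
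\]
The identity $T^*=FTF$ also gives $\mE_T(FRu)=\mE_T(Ru)$. By Lemmas \ref{L:refresh} and \ref{L:reversal},
\[
\|f\|^2\le\lambda s_\lambda+\sqrt{90B(f)\,s_\lambda},
\]
so $\liminf_{\lambda\to0}s_\lambda\ge\|f\|^4/(90B(f))$. By definition, $\sigma^2(f)$ is the upper limit of the Ces\`aro means of the series $\|f\|^2+2\sum_{j\ge1}\langle f,Q^jf\rangle$. It is therefore at least the upper limit of the Abel means, which are $2(1+\lambda)s_\lambda-\|f\|^2$.
\end{proof}

\subsection{Mixing and relaxation times}

\begin{lemma}[\bf Mixing and relaxation]\label{L:times}
Suppose that under $\pi$ the coordinate $f(x)=x_1$ is a centered Gaussian with variance $\kappa$. If $\E_\mu(f(X_n)-f(X_0))^2\le\kappa/1000$ for all $n\le N$, then $\tmix>N$ and $\trel>N$. In particular, for every refreshment $R$,
\[
\min(\tmix,\trel)\ge c\,\kappa/B(x_1).
\]
\end{lemma}

\begin{proof}
Let $n\le N$. The correlation of $f(X_0)$ and $f(X_n)$ is at least $1-1/2000$, which gives the bound on $\trel$. By Chebyshev's inequality,
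\[
\PP_\mu\big(f(X_n)\le0\mid f(X_0)>0\big)\le2\,\PP_\mu\Big(0<f(X_0)\le\frac{\sqrt\kappa}{8}\Big)+2\cdot\frac{64}{1000}<\frac14 .
\]
Since $\pi(x_1\le0)=1/2$, this gives the bound on $\tmix$. The last assertion follows from Lemma \ref{L:displacement}.
\end{proof}

\section{Analysis of persistent random walk Metropolis}\label{S:RWM}

We begin with Example \ref{Ex:RWM}, where $B$ can be estimated directly. Put $\varsigma=h\sqrt d$. Without persistence, the choice $\varsigma\asymp1$ gives a relaxation time $O(\kappa d)$ on all of $\mU(\kappa,d)$ \cite{ALPW}. With persistence and small $\varsigma$, the upper bound in \cite{Dubail} is of order $\kappa d/\varsigma$. The next theorem shows that no tuning improves on the first bound, and that the second is optimal up to a logarithm.

\begin{theorem}\label{T:rwm}
Let $\kappa\ge1$, $d\ge4$ and $U(x)=x_1^2/(2\kappa)+\sum_{i\ge2}x_i^2/2$. For the map $\Phi$ of Example \ref{Ex:RWM}, every $h>0$ and every refreshment $R$,
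\[
\min(\tmix,\trel)\ge c\,\kappa d .
\]
If $\varsigma\le1$, then moreover $\min(\tmix,\trel)\ge c\,\kappa d/\big(\varsigma\log(e/\varsigma)\big)$.
\end{theorem}

\begin{proof}
Condition on $v$ and put $s^2=h^2\,v\cdot\nabla^2U\,v$. Then $\Delta$ is Gaussian with mean $s^2/2$ and variance $s^2$, and $\Delta+\Delta\circ F=s^2$. At a point $y\ge0$, the density of $\Delta$ multiplied by $e^{-y}$ is at most $s^{-1}e^{-s^2/8-y/2}$. Hence
\[
\E\Big[\1_{\{\Delta\ge0\}}\frac{e^{-\Delta}}{\varrho}\,\Big|\,v\Big]
\le\frac{e^{-s^2/8}}{s}\int_0^\infty\frac{e^{-y/2}\,dy}{\min(1,\max(y,s^2))}
\le\eta(s):=\frac{3e^{-s^2/8}}{s}\Big(1+\log_+\frac1s\Big).
\]
The function $\eta$ is decreasing, and $s\ge\varsigma\Lambda$, where $\Lambda^2=d^{-1}\sum_{i\ge2}v_i^2$. For $f=x_1$ we have $\delta=hv_1$, which is independent of $\Lambda$. Thus
\[
B(x_1)\le\frac{\varsigma^2}{d}\,\E\,\eta(\varsigma\Lambda).
\]
Now $\E\Lambda^{-2}=d/(d-3)\le4$ and $\eta(s)\le Cs^{-2}$, so $B(x_1)\le C/d$. For $\varsigma\le1$ we also have $\eta(\varsigma\Lambda)\le3\varsigma^{-1}\log(e/\varsigma)(1+\Lambda^{-2})$, so $B(x_1)\le C\varsigma\log(e/\varsigma)/d$. Lemma \ref{L:times} completes the proof.
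\end{proof}

\section{Analysis of Metropolized kinetic Langevin}\label{S:Langevin}

From now on $\Phi$ is the leapfrog step of Example \ref{Ex:Langevin}, and $\kappa\ge4$, $d\ge23$. Split $\{2,\dots,d\}$ into two sets $J$ and $J'$ whose sizes differ by at most one. Each has at least $11$ elements. We use the potentials
\begin{align*}
U_0(x)&=\frac{x_1^2}{2\kappa}+\sum_{i\in J}\frac{x_i^2}{2}+\sum_{i\in J'}\frac{x_i^2}{8},\\
U_h(x)&=\frac{x_1^2}{2\kappa}+\sum_{i\in J}\frac{x_i^2}{2}+\sum_{i\in J'}\phi_h(x_i),\qquad\phi_h(x)=\frac{x^2}{4}+\frac{h^2}{4}\cos\frac xh .
\end{align*}
Both belong to $\mU(\kappa,d)$, since $1/4\le\phi_h''\le3/4$. The two propositions below estimate $B(x_1)$ for these targets. We first state them together with their consequences, and give the proofs afterwards.

\begin{proposition}\label{P:gauss}
For the potential $U_0$,
\[
B(x_1)\le\frac{C\log(e/h)}{h\sqrt d}\quad\text{if }h\le1,\qquad\qquad B(x_1)\le\frac{C}{\sqrt d}\quad\text{if }h\ge1 .
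\]
\end{proposition}

\begin{proposition}\label{P:rough}
There is a universal constant $h_0\in(0,1)$ such that, for $h\le h_0$ and the potential $U_h$, we have $B(x_1)\le C/\sqrt d$.
\end{proposition}

The oscillation in $U_h$ has the length scale of one step. It produces energy errors of size $h^2\sqrt d$, whereas those of $U_0$ have size $h^3\sqrt d$. This is why the step size disappears from Proposition \ref{P:rough}, and it leads to our main result.

\begin{theorem}\label{T:main}
Let $\kappa\ge4$, $d\ge23$ and $h>0$. Take $U=U_h$ if $h\le h_0$, and $U=U_0$ otherwise. Then for every refreshment $R$, and in particular for Metropolized OBABO with any friction,
\[
\min(\tmix,\trel)\ge c\,\kappa\sqrt d\qquad\text{and}\qquad\sigma^2(x_1)\ge\big(c\,\kappa\sqrt d-1\big)\operatorname{Var}_\pi(x_1).
\]
\end{theorem}

By \cite{WSC}, the lazy version of MALA with a suitable step size mixes from any $2$-warm start, on any target in $\mU(\kappa,d)$, in $\kappa\sqrt d\,\log^{O(1)}(\kappa d)$ iterations. Theorem \ref{T:main} is therefore sharp up to logarithms, and full refreshment is already optimal in this sense.

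The potential $U_h$ depends on $h$ and has a large third derivative. The next theorem shows that square-root acceleration fails without either feature.

\begin{theorem}\label{T:gauss}
Let $\kappa\ge4$, $d\ge23$ and $U=U_0$. For every $h>0$ and every refreshment $R$,
\[
\min(\tmix,\trel)\ge\frac{c\,\kappa^{3/4}d^{1/4}}{\sqrt{\log(\kappa d)}} .
\]
\end{theorem}

Both propositions are anticoncentration statements. For $U_0$ and $U_h$ the measure $\mu$ is a product and $\Phi$ acts on each pair $(x_i,v_i)$ separately. Hence
\[
(\Delta,\Delta\circ F)=\sum_{i=1}^dW_i ,
\]
where the $W_i\in\R^2$ are independent and $W_i$ depends only on $(x_i,v_i)$. For a random vector $W=(W^+,W^-)$ in $\R^2$ define
\[
\mN(W)=\sup_{b\in\R^2}\E\,\psi(W+b),\qquad\psi(y)=\1_{\{y_1\ge0\}}e^{-y_1}+\frac1{|y|}.
\]
The integrand in \eqref{B} is at most $\delta^2\psi(\Delta,\Delta\circ F)$. For $f=x_1$ the increment $\delta=hv_1-h^2x_1/(2\kappa)$ depends only on $(x_1,v_1)$, and $\E\delta^2\le h^2+h^4$. Given any $K\subset\{2,\dots,d\}$, we may condition on the coordinates outside $K$. This yields
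\begin{equation}\label{reduction}
B(x_1)\le(h^2+h^4)\,\mN(W_K),\qquad W_K=\sum_{i\in K}W_i .
\end{equation}

\begin{lemma}[\bf Gaussian coordinates]\label{L:gauss}
Let $K$ consist of $k\ge4$ coordinates with potential $\omega^2x^2/2$, where $\omega\in\{1/2,1\}$. Suppose that $\zeta=1-h^2\omega^2/2\ne0$, and put $\ell_1=|\zeta|h^3\sqrt k$ and $\ell_2=h^4\sqrt k$. Then $W_K$ has a density bounded by $C/(\ell_1\ell_2)$, and
\[
\mN(W_K)\le\frac{C}{\ell_1}\log\Big(e+\frac{\ell_1}{\ell_2}\Big).
\]
\end{lemma}

\begin{proof}
Let $\xi$ be standard Gaussian in $\R^j$ with $j\ge3$, and let $p\in\R^j$. The characteristic function of $|\xi+p|^2$ has modulus
\[
(1+4t^2)^{-j/4}\exp\Big(-\frac{2|p|^2t^2}{1+4t^2}\Big).
\]
Integrating over $|t|\le1$ and $|t|>1$ separately, we see that $|\xi+p|^2$ has a density bounded by $C(j+|p|^2)^{-1/2}$.

Let $x,v\in\R^k$ be the coordinates in $K$. By \eqref{energy},
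\begin{equation}\label{gaussW}
W_K^\pm=\frac{h^2\omega^4}{8}\big(|\zeta x\pm hv|^2-|x|^2\big).
\end{equation}
Given $x$, the preceding bound with $p=\zeta x/h$ shows that $W_K^+$ has density at most $C/(|\zeta|h^3|x|)$. The same is true of the Gaussian variable $W_K^+-W_K^-=\frac12h^3\omega^4\zeta\,x\cdot v$. Given $x$ and $x\cdot v$, the sum $W_K^++W_K^-$ is a constant plus $h^4\omega^4/4$ times a $\chi^2$ variable with $k-1$ degrees of freedom. Its conditional density is thus at most $C/\ell_2$. Since $\E|x|^{-1}\le C/\sqrt k$, the densities of $W_K^+$ and $W_K^+-W_K^-$ are at most $C/\ell_1$, and that of $W_K$ is at most $C/(\ell_1\ell_2)$.

The first term of $\psi$ therefore contributes at most $C/\ell_1$. For the second,
\[
\E\frac1{|W_K+b|}=\int_0^\infty\PP\big(|W_K+b|\le t\big)\frac{dt}{t^2}
\le C\int_0^\infty\min\Big(1,\frac t{\ell_1},\frac{t^2}{\ell_1\ell_2}\Big)\frac{dt}{t^2},
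\]
which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:gauss}]
If $h\le1$, take $K=J$, so that $1/2\le\zeta\le1$. Lemma \ref{L:gauss} gives $\mN(W_K)\le C\log(e/h)/(h^3\sqrt d)$. If $h\ge1$, take $K=J'$ when $h^2<3$ and $K=J$ otherwise. In both cases $h^2/6\le|\zeta|\le h^2$, so $\mN(W_K)\le C\log(e+h)/(h^5\sqrt d)$. Now apply \eqref{reduction}.
\end{proof}

We turn to the oscillating coordinates. For $i\in J'$ let $Y=4h^{-2}W_i$, and let $\varphi(\xi)=\E e^{i\xi\cdot Y}$ for $\xi\in\R^2$.

\begin{lemma}[\bf Oscillating coordinates]\label{L:rough}
There are universal constants $r_0\ge1$ and $h_0\in(0,1)$ such that, for $h\le h_0$,
\[
|\varphi(\xi)|\le e^{-c|\xi|^2}\quad\text{if }|\xi|\le r_0,\qquad\qquad
|\varphi(\xi)|\le\frac12\Big(\frac{r_0}{|\xi|}\Big)^{1/5}\quad\text{if }r_0\le|\xi|\le h^{-3/4}.
\]
\end{lemma}

\begin{proof}
Let $h\le1$ and write $(x,v)$ for $(x_i,v_i)$. Put $\theta=x/h$ and $t_\pm=\pm v-\frac h2\phi_h'(x)$. The quadratic part of $\phi_h$ cancels from the first three terms of \eqref{energy}, and we obtain
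\[
Y^\pm=q(t_\pm)\sin\Big(\theta+\frac{t_\pm}2\Big)+\frac12\big(\phi_h'(x+ht_\pm)^2-\phi_h'(x)^2\big),
\qquad q(t)=t\cos\frac t2-2\sin\frac t2 .
\]
We have $|q(t)|\le2|t|$, $|q'(t)|\le|t|/2$, $|\phi_h'(x)|\le|x|$ and $|\phi_h''|\le1$. As $q$ is odd, it follows that
\[
\big|Y^\pm\mp q(v)\sin(\theta\pm v/2)\big|\le Ch\,(1+x^2+v^2).
\]
The density of $x$ is within a factor $e^{\pm h^2/2}$ of the centered Gaussian density with variance $2$. Under that Gaussian law, $\theta$ modulo $2\pi$ has Fourier coefficients $e^{-j^2/h^2}$. So $\E x^2\le C$, and the law of $\theta$ modulo $2\pi$ is within total variation distance $Ch$ of uniform. With $\Theta$ uniform and independent of $v$, we get
\[
|\varphi(\xi)|\le\Big|\E\exp\Big(iq(v)\big[(\xi_1-\xi_2)\cos\tfrac v2\,\sin\Theta+(\xi_1+\xi_2)\sin\tfrac v2\,\cos\Theta\big]\Big)\Big|+Ch(1+|\xi|).
\]
For fixed $v$, the phase is a sinusoid in $\Theta$ with amplitude $A\ge|\xi|\,|q(v)\sin v|/\sqrt2$. The average over $\Theta$ is the Bessel function $J_0(A)$, and $|J_0(A)|\le\min(1,A^{-1/2})\le A^{-1/5}$.

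We claim that $\E|q(v)\sin v|^{-1/5}<\infty$. On $[-1,1]$ the only zero of $q(v)\sin v$ is at the origin, and it has order four. For $|v|\ge1$ we use
\[
q(v)=-\sqrt{v^2+4}\,\sin s(v),\qquad s(v)=\frac v2-\arctan\frac v2,\qquad\frac1{10}\le s'(v)\le\frac12 .
\]
In this region $|q(v)|^{-2/5}$ and $|\sin v|^{-2/5}$ have uniformly bounded integrals over unit intervals. The claim follows by the Cauchy--Schwarz inequality.

Consequently, for $1\le|\xi|\le h^{-3/4}$,
\[
|\varphi(\xi)|\le C|\xi|^{-1/5}+Ch|\xi|\le C_1|\xi|^{-1/5},
\]
with a universal $C_1\ge1$. The second bound of the lemma holds with $r_0=(2C_1)^5$. Set $h_0=(2r_0)^{-4/3}$. If $h\le h_0$ and $0<|\xi|\le r_0$, choose $j\ge0$ with $r_0\le2^j|\xi|\le2r_0$. Every characteristic function satisfies $1-|\varphi(2\xi)|^2\le4(1-|\varphi(\xi)|^2)$. Hence
\[
1-|\varphi(\xi)|^2\ge\frac34\,4^{-j}\ge\frac{3|\xi|^2}{16r_0^2},
\]
which is the first bound.
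\end{proof}

Lemma \ref{L:rough} controls the oscillating coordinates only down to the scale $h^{3/4}$, while $\psi$ is singular at the origin. In the next proof the Gaussian coordinates take care of the smaller scales.

\begin{proof}[Proof of Proposition \ref{P:rough}]
By \eqref{reduction}, it is enough to show that
\begin{equation}\label{goal}
\mN(W_J+W_{J'})\le\frac{C}{h^2\sqrt d}.
\end{equation}
We use Esseen's concentration inequality \cite[Lemma 7.17]{TV}: for a random vector $S$ in $\R^j$, $j\in\{1,2\}$, and $t>0$,
\[
\sup_b\PP(|S+b|\le t)\le Ct^j\int_{|\xi|\le1/t}\big|\E e^{i\xi\cdot S}\big|\,d\xi .
\]
Let $k=|J'|$ and $S=4h^{-2}W_{J'}$, whose characteristic function is $\varphi^k$.

The case $j=1$ with $t=4/h^2$, together with Lemma \ref{L:rough}, shows that $W_{J'}^+$ lies in any given unit interval with probability at most $C/(h^2\sqrt k)$. By independence the same holds for $W_J^++W_{J'}^+$. Summing over unit intervals bounds the contribution of the first term of $\psi$, as required in \eqref{goal}.

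For the second term put
\[
\bar S=\frac{4W_{J'}}{h^2\sqrt d},\qquad\bar G=\frac{4(W_J-\E W_J)}{h^2\sqrt d},\qquad\varepsilon=h^{3/4}.
\]
The vectors $\bar S$ and $\bar G$ are independent, and we must show that $\E|\bar S+\bar G+b|^{-1}\le C$ for all $b\in\R^2$. We need three estimates.

First, since $k\ge11$, Lemma \ref{L:rough} gives $\int_{|\xi|\le1/\varepsilon}|\varphi|^k\,d\xi\le C/k$. Esseen's inequality with $j=2$ then yields
\begin{equation}\label{e1}
\sup_b\PP(|\bar S+b|\le t)\le Ct^2\qquad\text{for }t\ge\varepsilon .
\end{equation}
Second, by Lemma \ref{L:gauss} the density of $\bar G$ is at most $Ch^{-3}$. A planar random vector with density at most $M$ has negative moment of order $3/2$ at most $CM^{3/4}$, so
\begin{equation}\label{e2}
\sup_b\big(\E|\bar G+b|^{-3/2}\big)^{2/3}\le Ch^{-3/2}.
\end{equation}
Third, by \eqref{gaussW} and $|\zeta^2-1|\le h^2$, each $4h^{-2}W_i$ with $i\in J$ has $L^{18}$ norm at most $Ch$. The Marcinkiewicz--Zygmund inequality gives $\E|\bar G|^{18}\le Ch^{18}$, and hence
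\begin{equation}\label{e3}
\PP(|\bar G|>\varepsilon)\le Ch^{9/2}.
\end{equation}

Write $\Xi=\bar S+\bar G+b$. If $|\Xi|<\varepsilon$ and $|\bar G|\le\varepsilon$, then $|\bar S+b|\le2\varepsilon$. Therefore
\[
\frac1{|\Xi|}\le\frac1{\max(|\Xi|,\varepsilon)}+\frac{\1_{\{|\bar S+b|\le2\varepsilon\}}}{|\Xi|}+\frac{\1_{\{|\bar G|>\varepsilon\}}}{|\Xi|}.
\]
Conditioning on $\bar G$ and using \eqref{e1}, the first term has expectation at most $\int_\varepsilon^\infty\min(1,Ct^2)\,t^{-2}\,dt\le C$. Conditioning on $\bar S$ and using \eqref{e2} and then \eqref{e1}, the second has expectation at most $C\varepsilon^2h^{-3/2}=C$. By H\"older's inequality, \eqref{e2} and \eqref{e3}, the third has expectation at most $Ch^{-3/2}(h^{9/2})^{1/3}=C$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We have $B(x_1)\le C/\sqrt d$, by Proposition \ref{P:rough} if $h\le h_0$ and by Proposition \ref{P:gauss} if $h>h_0$. Under $\pi$ the coordinate $x_1$ is a centered Gaussian with variance $\kappa$. The two assertions follow from Lemmas \ref{L:times} and \ref{L:variance}.
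\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gauss}]
Let $h_*=(\kappa d)^{-1/4}\sqrt{\log(\kappa d)}$, which is less than $1$. If $h\ge h_*$, Proposition \ref{P:gauss} gives $B(x_1)\le C\log(\kappa d)/(h_*\sqrt d)$. By Lemma \ref{L:times}, both times are then at least $c\kappa h_*\sqrt d/\log(\kappa d)$. If $h\le h_*$, the triangle inequality gives, for $f=x_1$,
\[
\E_\mu\big(f(X_n)-f(X_0)\big)^2\le n^2\,\E\delta^2\le2n^2h_*^2 .
\]
By Lemma \ref{L:times}, both times are then at least $c\sqrt\kappa/h_*$. Each of these two lower bounds equals $c\kappa^{3/4}d^{1/4}/\sqrt{\log(\kappa d)}$.
\end{proof}

\section{Conclusions}

When every step is subjected to its own Metropolis test, the reversals caused by rejections act as a friction that cannot be removed by refreshing less often. Lemmas \ref{L:displacement} and \ref{L:variance} quantify this effect for any volume-preserving, time-reversible proposal. On smooth strongly log-concave targets it cancels the whole benefit of momentum in the worst case. Up to logarithms, Metropolized kinetic Langevin costs $\kappa\sqrt d$, as MALA does. Persistent random walk Metropolis costs at least $\kappa d$, the order attained without persistence.

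Our Langevin bounds require $d\ge23$, and we have not tried to lower this threshold. The step size is fixed, and each test uses a fresh uniform variable. The theorems do not cover methods that apply one test to a long trajectory \cite{BR2,RDV}, or the persistent acceptance variable of Neal \cite{Neal2020}, which makes rejections occur in clusters. It would be interesting to know whether that last device can improve on $\kappa\sqrt d$ uniformly over $\mU(\kappa,d)$.

\begin{thebibliography}{99}

\bibitem{ALPW} C. Andrieu, A. Lee, S. Power and A. Q. Wang, Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles, \emph{Ann. Appl. Probab.} 34 (2024).

\bibitem{BR1} N. Bou-Rabee, Provable non-acceleration of standard Strang splittings of kinetic Langevin dynamics, arXiv:2608.25279 (2026).

\bibitem{BR2} N. Bou-Rabee, Breaking resonance: square-root acceleration for Metropolis-adjusted randomized Hamiltonian Monte Carlo, arXiv:2611.32322 (2026).

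\bibitem{BRVE} N. Bou-Rabee and E. Vanden-Eijnden, Pathwise accuracy and ergodicity of Metropolized integrators for SDEs, \emph{Comm. Pure Appl. Math.} 63 (2010).

\bibitem{CLW} Y. Cao, J. Lu and L. Wang, On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics, \emph{Arch. Ration. Mech. Anal.} 247 (2023).

\bibitem{Chewi} S. Chewi, C. Lu, K. Ahn, X. Cheng, T. Le Gouic and P. Rigollet, Optimal dimension dependence of the Metropolis-adjusted Langevin algorithm, \emph{Conference on Learning Theory} (2021).

\bibitem{Dubail} B. Dubail, Flow Poincar\'e inequalities for non-reversible Markov chains and application to persistent Metropolis chains, arXiv:2612.14512 (2026).

\bibitem{EL} A. Eberle and F. L\"orler, Relaxation times of non-reversible Markov processes, arXiv:2607.10801 (2026).

\bibitem{Gustafson} P. Gustafson, A guided walk Metropolis algorithm, \emph{Stat. Comput.} 8 (1998).

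\bibitem{Horowitz} A. M. Horowitz, A generalized guided Monte Carlo algorithm, \emph{Phys. Lett. B} 268 (1991).

\bibitem{KP} A. D. Kennedy and B. Pendleton, Cost of the generalised hybrid Monte Carlo algorithm for free field theory, \emph{Nuclear Phys. B} 607 (2001).

\bibitem{KLO} T. Komorowski, C. Landim and S. Olla, \emph{Fluctuations in Markov Processes}, Springer, 2012.

\bibitem{LST} Y. T. Lee, R. Shen and K. Tian, Lower bounds on Metropolized sampling methods for well-conditioned distributions, \emph{Advances in Neural Information Processing Systems} 34 (2021).

\bibitem{Neal2011} R. M. Neal, MCMC using Hamiltonian dynamics, in \emph{Handbook of Markov Chain Monte Carlo}, CRC Press, 2011.

\bibitem{Neal2020} R. M. Neal, Non-reversibly updating a uniform $[0,1]$ value for Metropolis accept/reject decisions, arXiv:2001.11950 (2020).

\bibitem{RBS} L. Rey-Bellet and K. Spiliopoulos, Improving the convergence of reversible samplers, \emph{J. Stat. Phys.} 164 (2016).

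\bibitem{RDV} L. Riou-Durand and J. Vogrinc, Metropolis adjusted Langevin trajectories: a robust alternative to Hamiltonian Monte Carlo, arXiv:2202.13230 (2022).

\bibitem{Sharma} A. Sharma, Stochastic counterpart of Nesterov's method for sampling and provable non-acceleration of samplers with heavy-ball structure, arXiv:2611.26575 (2026).

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{WSC} K. Wu, S. Schmidler and Y. Chen, Minimax mixing time of the Metropolis-adjusted Langevin algorithm for log-concave sampling, \emph{J. Mach. Learn. Res.} 23 (2022).

\end{thebibliography}

\end{document}
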